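\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\word}{word}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pib}{\overline{\pi}}

\title[Demazure atoms by sorting]{A short proof of the skyline formula for type A Demazure atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mason proved that the Demazure atoms of Lascoux and Sch\"utzenberger are the generating functions of semi-skyline augmented fillings, and hence are specializations of nonsymmetric Macdonald polynomials. We give a short proof by induction on the size of the shape. It rests on the observation that the greedy rule which builds a row of a filling commutes with sorting two adjacent positions. The same argument yields Mason's formula for key polynomials and her rule for the right key of a tableau.
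\end{abstract}

\maketitle

\section{Introduction}

Demazure's formula \cite{Dem} computes the character of a Demazure module by applying divided difference operators to a dominant monomial. In type $A$ these characters are the key polynomials $\kappa_{\omega(\lambda)}$ of \cite{RS}. Lascoux and Sch\"utzenberger \cite{LS} cut them into pieces $\mathfrak U(\omega,\lambda)$, now called \emph{Demazure atoms}.

A second family of polynomials comes from the formula of Haglund, Haiman, and Loehr \cite{HHL} for nonsymmetric Macdonald polynomials. At $q=t=0$ that formula expresses $E_\gamma(X;0,0)$ as a sum over the \emph{semi-skyline augmented fillings} (SSAFs) of shape $\gamma$. The main theorem of \cite{M09} is that the two families agree.

\begin{theorem}[Mason]\label{atoms}
For every partition $\lambda$ and permutation $\omega$,
\[
\mathfrak U(\omega,\lambda)=E_{\omega(\lambda)}(X;0,0).
\]
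\end{theorem}

Mason also shows that the right key of a tableau can be read from the shape of the corresponding SSAF (Corollary~\ref{key} below), and she obtains the key polynomials by changing the bottom row, or \emph{basement}, of the fillings.

\begin{theorem}[Mason]\label{keysum}
The permuted-basement SSAFs of partition shape $\lambda$ with basement $\omega$ have generating function $\kappa_{\omega(\lambda)}$.
\end{theorem}

We give new proofs of these results. Deleting the basement of an SSAF turns its first row into the basement of a smaller filling. That basement can be put back in order by adjacent transpositions, each of which simply sorts two column heights (Lemma~\ref{basement}). The atoms obey the same two rules (Lemmas~\ref{sortatom} and~\ref{factor}), and both theorems follow by induction. The only outside facts needed are the braid relations for the operators, and the formula of \cite{HHL} that identifies the sum over SSAFs with $E_\gamma(X;0,0)$.

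The earlier proofs known to us go through the effect of exchanging the values $i$ and $i+1$. Mason \cite{M09} transports the crystal operators to SSAFs and follows the change of shape through a case analysis. The approach through Macdonald polynomials \cite{Ion,HHL,Ale} uses Hecke algebra recurrences together with a symmetry related to LLT polynomials. Brubaker, Buciumas, Bump, and Gustafsson \cite{BBBG} use a Yang--Baxter equation for a colored five-vertex model; see \cite{BSW} for the passage to skyline fillings. For key polynomials, Fan, Guo, and Liu \cite{FGL} construct a generalized Bender--Knuth involution. In the proof below no entry above the basement changes its value, and no sum over fillings has to be shown symmetric.

Several ingredients have precedents. The greedy description of an SSAF is a reformulation of Mason's map $\rho$ \cite{M08}, and she moves row sets from one basement to another in \cite[Section 6]{M09}. Fillings with general basements, and the action of the operators on them, are studied in \cite{HMR,Ale}. Exchanges of entries between adjacent columns for general $q$ and $t$ appear in \cite{DM}. Recursion on the bottom row is used for multiline queues in \cite{CMW}, and Lemma~\ref{factor} is in the spirit of Magyar's operator formula \cite{Mag}. Our contribution is the observation that the sorting identity of Lemma~\ref{sort} is enough to close the induction.

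\section{Demazure characters}

Fix $n$ and let $\N=\{0,1,2,\dots\}$. Compositions and partitions are elements of $\N^n$. A permutation $w\in S_n$ is identified with the vector $(w_1,\dots,w_n)$ of its values, and it acts on compositions by $w(\gamma)_{w_j}=\gamma_j$. Let $s_i=(i,i+1)$. Define the \emph{sorting map} $\sigma_i:\N^n\to\N^n$ to put the entries in positions $i$ and $i+1$ into weakly decreasing order and leave the others alone.

\subsection{The Demazure operators}

On $\mathbb Z[x_1,\dots,x_n]$ set
\[
\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_ix_i,\qquad \pib_i=\pi_i-1=x_{i+1}\partial_i .
\]
The operator $\partial_i$ kills polynomials symmetric in $x_i,x_{i+1}$ and commutes with multiplication by them. Also $\partial_i^2=0$. Hence
\begin{equation}\label{ops}
\pi_i\pib_i=0,\qquad \pib_i\,x_i=x_{i+1}\,\pi_i .
\end{equation}
Both the $\pi_i$ and the $\pib_i$ satisfy the braid relations \cite{Dem,LS}, so their products $\pi_w$ and $\pib_w$ along a reduced word for $w$ are well defined. The \emph{key polynomial} is $\kappa_{\omega(\lambda)}=\pi_\omega x^\lambda$.

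\subsection{Demazure atoms}

The atom $\mathfrak U(\omega,\lambda)$ depends only on $\gamma=\omega(\lambda)$, and we denote it by $\A_\gamma$. It is defined by $\A_\gamma=\pib_\omega x^\lambda$, where $\omega$ is taken to be the shortest permutation carrying $\lambda$ to $\gamma$. This is the permutation that keeps equal parts in their original order. Thus
\begin{equation}\label{rec}
\A_\lambda=x^\lambda,\qquad \A_{s_i\gamma}=\pib_i\A_\gamma\quad\text{if }\gamma_i>\gamma_{i+1}.
\end{equation}
The first of our two rules for atoms is standard.

\begin{lemma}\label{sortatom}
For all $\gamma$ and $i$, we have $\pi_i\A_\gamma=\sum_{\beta:\,\sigma_i\beta=\gamma}\A_\beta$.
\end{lemma}

\begin{proof}
If $\gamma_i>\gamma_{i+1}$, the claim is $\pi_i\A_\gamma=\A_\gamma+\A_{s_i\gamma}$, which is \eqref{rec}. If $\gamma_i<\gamma_{i+1}$, the sum is empty and $\pi_i\A_\gamma=\pi_i\pib_i\A_{s_i\gamma}=0$. If $\gamma_i=\gamma_{i+1}$, the shortest $\omega$ has $\omega_j=i$ and $\omega_{j+1}=i+1$ for some $j$ with $\lambda_j=\lambda_{j+1}$. Then $s_i\omega=\omega s_j$ is longer than $\omega$, so $\pib_i\A_\gamma=\pib_\omega\pib_jx^\lambda=0$ and $\pi_i\A_\gamma=\A_\gamma$.
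\end{proof}

Let $S=\{j:\gamma_j>0\}$ be the support of $\gamma$, and put $x^S=\prod_{j\in S}x_j$. Let $w_S$ be the permutation which lists $S$ in increasing order and then its complement in increasing order. Let $\gamma^-\in\N^n$ list the numbers $\gamma_j-1$ for $j\in S$ in order of increasing $j$, followed by zeros. For example, $\gamma=(1,0,3,2)$ has $w_S=(1,3,4,2)$ and $\gamma^-=(0,2,1,0)$.

\begin{lemma}\label{factor}
If $\gamma$ has support $S$, then $\A_\gamma=x^S\,\pi_{w_S}\A_{\gamma^-}$.
\end{lemma}

\begin{proof}
Induct on the number of pairs $j<k$ with $\gamma_j<\gamma_k$. For a partition both sides equal $x^\gamma$. Otherwise choose $i$ with $\gamma_i<\gamma_{i+1}$, taking $\gamma_i=0$ if possible. Let $\beta=s_i\gamma$, with support $S'$. By \eqref{rec} and induction,
\[
\A_\gamma=\pib_i\bigl(x^{S'}\pi_{w_{S'}}\A_{\beta^-}\bigr).
\]

If $\gamma_i=0$, then $S'$ is $S$ with $i+1$ replaced by $i$. So $\beta^-=\gamma^-$, and $w_S=s_iw_{S'}$ is longer than $w_{S'}$. By \eqref{ops} we have $\pib_i\,x^{S'}=x^S\pi_i$, which gives the claim.

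If $\gamma_i>0$, our choice of $i$ means that $S=S'=\{1,\dots,p\}$ for some $p>i$. Then $w_S=\id$, the operator $\pib_i$ commutes with $x^S$, and $\pib_i\A_{\beta^-}=\A_{\gamma^-}$ by \eqref{rec}.
\end{proof}

\section{Combinatorial description of $E_\gamma(X;0,0)$}

A \emph{filling} $F$ of shape $\gamma$ with basement $w\in S_n$ is an array of integers $F(r,j)$, with row index $r\ge0$ and column index $1\le j\le n$, such that
\[
w_j=F(0,j)\ge F(1,j)\ge\dots\ge F(\gamma_j,j)>0,\qquad F(r,j)=0\ \text{ for }r>\gamma_j .
\]
Rows are drawn from the bottom up, and zeros stand for empty cells. The weight $x^F$ is the product of the $x_{F(r,j)}$ over all $j$ and $1\le r\le\gamma_j$. For $r\geq 1$ the \emph{row set} $R_r$ is the set of positive entries in row $r$.

The requirement in \cite{M09} that all type $A$ and type $B$ triples be inversion triples reads as follows. For each pair of columns $j<k$:
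\begin{itemize}
\item[(A)] if $\gamma_j\ge\gamma_k$, there is no $1\le r\le\gamma_k$ with $F(r,j)\le F(r,k)\le F(r-1,j)$;
\item[(B)] if $\gamma_j<\gamma_k$, there is no $1\le r\le\gamma_j+1$ with $F(r,k)\le F(r-1,j)\le F(r-1,k)$.
\end{itemize}
(The definition there asks that $I(a,b)+I(b,c)-I(a,c)=1$, where $a\le c$ are the vertically adjacent entries of the triple, $b$ is the third entry, and $I(a,b)$ is the indicator of $a>b$. This holds exactly when $a\le b\le c$ fails.)

An \emph{SSAF} is a filling with basement $\id$ satisfying (A) and (B). A \emph{permuted-basement SSAF} is a filling of partition shape, with any basement, satisfying (A). We normalize $E_\gamma$ as in \cite{M08,M09}. This differs from \cite{HHL} by reversing the variables and the parts and inverting $q$ and $t$. The formula of \cite{HHL} then specializes to
\begin{equation}\label{hhl}
E_\gamma(X;0,0)=\sum_{F\text{ an SSAF of shape }\gamma}x^F .
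\end{equation}

We replace (A) and (B) by one condition that does not mention the shape. Call a filling \emph{greedy} if, for all $r\ge1$ and $j<k$,
\begin{equation}\label{G}
0<F(r,k)\le F(r-1,j)\quad\Longrightarrow\quad F(r,k)<F(r,j).
\end{equation}
In particular a positive entry $F(r,k)$ equals neither $F(r,j)$ nor $F(r-1,j)$. So the non-attacking condition of \cite{HHL}, which we omitted from \eqref{hhl}, is automatic by the next lemma.

\begin{lemma}[cf.\ {\cite[Sections 2.2 and 3.1]{M08}}]\label{greedy}
The SSAFs are the greedy fillings with basement $\id$. The permuted-basement SSAFs are the greedy fillings of partition shape.
\end{lemma}

\begin{proof}
For columns $j<k$ with $\gamma_j\ge\gamma_k$, condition \eqref{G} is (A). This proves the second statement. For the first, let $\gamma_j<\gamma_k$. We show that for these two columns \eqref{G} and (B) are both equivalent to
\begin{equation}\label{star}
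F(r-1,j)<F(r,k)\qquad\text{for }1\le r\le\gamma_j+1 .
\end{equation}
Clearly \eqref{star} implies both, since \eqref{G} is vacuous for $r>\gamma_j+1$.

Assume \eqref{G}. If $F(r,j)<F(r,k)$, then \eqref{G} forces $F(r-1,j)<F(r,k)$, and hence $F(r-1,j)<F(r-1,k)$. Starting at $r=\gamma_j+1$ and moving down, we obtain \eqref{star}.

Assume (B). If $F(r-1,j)<F(r-1,k)$, then (B) forces $F(r-1,j)<F(r,k)$, and hence $F(r,j)<F(r,k)$. Starting at the basement and moving up, we obtain \eqref{star}.
\end{proof}

Let $u\in\N^n$ and $R\subseteq\{1,\dots,n\}$. To \emph{deal} $R$ onto $u$, visit the positions from left to right. Position $j$ receives the largest element of $R$ that is at most $u_j$ and has not yet been dealt, or $0$ if there is none. Denote the resulting vector by $d_R(u)$. For instance,
\begin{equation}\label{first}
d_R(\id)\text{ has $j$ in position $j$ for $j\in R$, and zeros elsewhere.}
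\end{equation}

Condition \eqref{G} says that the positive entries of row $r$ are distinct, and that $F(r,j)$ is the largest of the numbers $F(r,k)$ with $k\ge j$ that do not exceed $F(r-1,j)$. In other words, row $r$ is obtained by dealing $R_r$ onto row $r-1$. A greedy filling is therefore determined by its basement $w$ and its row sets. An eventually empty sequence $R_1,R_2,\dots$ occurs exactly when no element is left over as we deal $R_1$ onto $w$, then $R_2$ onto the result, and so on.

\section{Proof of Theorem \ref{atoms}}

Let $\mathcal G(w,\gamma)$ be the set of greedy fillings of shape $\gamma$ with basement $w$, and let $Z(w,\gamma)$ be the sum of their weights.

\subsection{Three lemmas on greedy fillings}

\begin{lemma}\label{sort}
Dealing commutes with sorting: $d_R(\sigma_iu)=\sigma_i\,d_R(u)$.
\end{lemma}

\begin{proof}
The two deals agree before position $i$. Let $a\ge b$ be the entries of $u$ in positions $i$ and $i+1$, in whichever order they occur. Among the elements not yet dealt, let $a'$ be the largest that is at most $a$, and $b'$ the largest that is at most $b$. We use $0$ when there is no such element.

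If $a'>b'$, then $a$ receives $a'$ and $b$ receives $b'$, whichever comes first. If $a'=b'$, the two positions have the same candidates. Then position $i$ receives the largest and position $i+1$ the second largest, again using $0$ for a missing candidate. In both cases the same two numbers are dealt for either order of $a$ and $b$, and they are weakly decreasing when $a$ comes first. The two deals therefore agree after position $i+1$ as well.
\end{proof}

\begin{lemma}\label{basement}
Suppose $w_i<w_{i+1}$. Applying $\sigma_i$ to every row, including the basement, gives a bijection
\[
\bigsqcup_{\beta:\,\sigma_i\beta=\gamma}\mathcal G(w,\beta)\longrightarrow\mathcal G(ws_i,\gamma)
\]
which preserves the row sets.
\end{lemma}

\begin{proof}
We have $ws_i=\sigma_iw$. By Lemma~\ref{sort}, dealing $R_1,R_2,\dots$ successively onto $ws_i$ produces the rows obtained from $w$, each sorted by $\sigma_i$. So the same sequences of row sets occur for the two basements. Sorting moves zeros to the right, so the heights $\beta_i,\beta_{i+1}$ become their maximum and their minimum. (See Figure~\ref{fig}.)
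\end{proof}

\begin{figure}[ht]
\[
\begin{array}{cccc}
 & &1& \\ & &2&4\\ 1& &3&4\\ \hline \mathbf1&\mathbf2&\mathbf3&\mathbf4
\end{array}
\ \mapsto\
\begin{array}{cccc}
 & &1& \\ & &4&2\\ 1& &4&3\\ \hline \mathbf1&\mathbf2&\mathbf4&\mathbf3
\end{array}
\qquad\quad
\begin{array}{cccc}
 & & &3\\ & &2&4\\ 1& &3&4\\ \hline \mathbf1&\mathbf2&\mathbf3&\mathbf4
\end{array}
\ \mapsto\
\begin{array}{cccc}
 & &3& \\ & &4&2\\ 1& &4&3\\ \hline \mathbf1&\mathbf2&\mathbf4&\mathbf3
\end{array}
\]
\caption{Under $\sigma_3$, SSAFs of shapes $(1,0,3,2)$ and $(1,0,2,3)$ both become greedy fillings of shape $(1,0,3,2)$.}
\label{fig}
\end{figure}

\begin{lemma}\label{strip}
Let $\gamma$ have support $S$. There is a bijection $\mathcal G(\id,\gamma)\to\mathcal G(w_S,\gamma^-)$ which takes a filling with row sets $R_1,R_2,\dots$ to one with row sets $R_2,R_3,\dots$. Moreover $R_1=S$.
\end{lemma}

\begin{proof}
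By \eqref{first}, condition \eqref{G} for $r=1$ says exactly that row $1$ has $j$ in column $j$ for each $j\in S$. Delete the basement, so that this row becomes row $0$. Move the columns outside $S$, which are now empty, to the right end, and give them the missing basement entries in increasing order. This is a reversible passage to fillings of shape $\gamma^-$ with basement $w_S$. In the old filling for $r\ge2$, and in the new one for $r\ge1$, condition \eqref{G} is vacuous unless both columns come from $S$. For such columns the old and new conditions are identical.
\end{proof}

\subsection{Proof of Theorem \ref{atoms}}

We prove a formula for all basements at once.

\begin{proposition}\label{main}
For all $w\in S_n$ and $\gamma\in\N^n$, we have $Z(w,\gamma)=\pi_w\A_\gamma$.
\end{proposition}

\begin{proof}
Induct on $|\gamma|=\sum_j\gamma_j$ and, for fixed $|\gamma|$, on the length of $w$. If $\gamma=0$, both sides equal $1$. Assume $\gamma\ne0$.

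If $w=\id$, then Lemma~\ref{strip}, the inductive hypothesis, and Lemma~\ref{factor} give
\[
Z(\id,\gamma)=x^SZ(w_S,\gamma^-)=x^S\pi_{w_S}\A_{\gamma^-}=\A_\gamma .
\]
Otherwise write $w=vs_i$ with $v_i<v_{i+1}$. Then Lemma~\ref{basement}, the inductive hypothesis, and Lemma~\ref{sortatom} give
\[
Z(w,\gamma)=\sum_{\sigma_i\beta=\gamma}Z(v,\beta)=\pi_v\sum_{\sigma_i\beta=\gamma}\A_\beta=\pi_v\pi_i\A_\gamma=\pi_w\A_\gamma .\qedhere
\]
\end{proof}

By \eqref{hhl} and Lemma~\ref{greedy}, $E_\gamma(X;0,0)=Z(\id,\gamma)$. The case $w=\id$ of the proposition is therefore Theorem~\ref{atoms}. \qed

\section{Computation of right keys}

The theorem is now proved. In this section we show that Lemma~\ref{sort} also gives Mason's refinement of it to individual tableaux. For other descriptions of the right key, see \cite{Wil,LP}.

Write $\sim$ for Knuth equivalence, and identify a set with the word listing it in decreasing order. Call such a word a \emph{column}. Let $T$ be a semi-standard Young tableau of shape $\lambda$ with column word $\col(T)$. Suppose that $\col(T)$ is Knuth equivalent to a product of columns whose lengths rearrange the nonzero parts of $\lambda'$, and that the last factor has length $\lambda'_r$. That factor depends only on $T$ and $r$, and it is the $r$th column of the \emph{right key} $K_+(T)$; see \cite{LS,RS} or \cite[Appendix A.5]{Ful}. The tableau $\key(\gamma)$ has $r$th column $\{j:\gamma_j\ge r\}$.

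For an SSAF $F$ with nonempty row sets $R_1,\dots,R_m$, put $\word(F)=R_m\cdots R_2R_1$. The earlier paper \cite{M08} defines an insertion $k\to F$. Inserting the letters of $\col(T)$ from right to left gives a weight-preserving bijection $\Psi$ from tableaux of shape $\lambda$ to SSAFs whose shape rearranges $\lambda$. By \cite[Proposition 3.1]{M08}, this insertion acts on row sets as reverse Schensted insertion. In terms of words this says $\word(k\to F)\sim k\,\word(F)$, and so
\begin{equation}\label{psi}
\word(\Psi(T))\sim\col(T).
\end{equation}

We need one standard fact about pairs of columns, stated here in terms of dealing.

\begin{lemma}\label{two}
Deal a set $Y$ onto the elements of a set $S$ listed in increasing order. Suppose that nothing is left over, and let $C\subseteq S$ consist of the letters that receive an element. Then $YS\sim S'C$ for a column $S'$ with $|S'|=|S|$.
\end{lemma}

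\begin{proof}
Let $Y=\{y_1<\dots<y_h\}$ and $C=\{c_1<\dots<c_h\}$. A letter $s\in S$ lies in $C$ exactly when the number of elements of $Y$ that are at most $s$ exceeds the number of elements of $C$ less than $s$. Hence $c_l$ is the least element of $S\setminus\{c_1,\dots,c_{l-1}\}$ that is at least $y_l$.

Recall the column bumping rule \cite[Appendix A.2]{Ful}. If $c$ is the least letter of a column $D$ with $c\ge y$, then $yD\sim D'c$, where $D'$ is $D$ with $c$ replaced by $y$. Starting from $D=S$, apply this rule to $y_1,\dots,y_h$ in turn. The letters bumped are $c_1,\dots,c_h$, so $y_h\cdots y_1S\sim S'c_h\cdots c_1$.
\end{proof}

\begin{cor}[Mason]\label{key}
If $\Psi(T)$ has shape $\gamma$, then $K_+(T)=\key(\gamma)$.
\end{cor}

\begin{proof}
Let $F$ be an SSAF of shape $\gamma$ with nonempty row sets $R_1=S,R_2,\dots,R_m$, and let $C_r=\{j:\gamma_j\ge r\}$ for $1\le r\le m$. We claim that $\word(F)$ is Knuth equivalent to a product of columns which ends in $C_r$ and whose lengths rearrange $|R_1|,\dots,|R_m|$. By \eqref{psi} this suffices. Induct on $m$. The case $r=1$ is trivial because $C_1=R_1$, so let $r\ge2$.

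Choose a reduced word $w_S=s_{i_1}\cdots s_{i_l}$ and put $\sigma=\sigma_{i_l}\cdots\sigma_{i_1}$, so that $\sigma(\id)=w_S$. By Lemmas~\ref{strip} and~\ref{basement}, there is an SSAF with row sets $R_2,\dots,R_m$ whose shape $\alpha$ satisfies $\sigma\alpha=\gamma^-$. By induction, $R_m\cdots R_2$ is equivalent to a product $uY$ of columns with the required lengths, the last being $Y=\{j:\alpha_j\ge r-1\}$.

For $z\in\N^n$, let $[z\ge c]$ be the $0$--$1$ vector marking the entries of $z$ that are at least $c$. This operation commutes with each $\sigma_i$. Lemma~\ref{sort} and \eqref{first} therefore give
\[
[d_Y(w_S)\ge1]=\sigma[d_Y(\id)\ge1]=\sigma[\alpha\ge r-1]=[\gamma^-\ge r-1].
\]
The last vector marks $|Y|$ positions, all among the first $|S|$, and the entries of $w_S$ in those positions form $C_r$. So Lemma~\ref{two} applies with $C=C_r$, and $\word(F)\sim uYS\sim uS'C_r$.
\end{proof}

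Together with Theorem~\ref{atoms}, this shows that $\A_\gamma$ is the sum of the weights of the tableaux with right key $\key(\gamma)$. We thus recover the tableau description of atoms from \cite{LS}, which was not used above.

\section{Key polynomials and permuted basements}

Theorem~\ref{atoms} is the case of Proposition~\ref{main} in which the basement is increasing. Theorem~\ref{keysum} is the case in which the shape is decreasing.

\begin{proof}[Proof of Theorem \ref{keysum}]
By Lemma~\ref{greedy}, the permuted-basement SSAFs of shape $\lambda$ with basement $\omega$ form the set $\mathcal G(\omega,\lambda)$. Proposition~\ref{main} gives
\[
Z(\omega,\lambda)=\pi_\omega\A_\lambda=\pi_\omega x^\lambda=\kappa_{\omega(\lambda)}.\qedhere
\]
\end{proof}

For example, let $\lambda=(2,1,0)$ and $\omega=(3,1,2)=s_2s_1$. Row $1$ is $(2,1,0)$ or $(3,1,0)$, and the single entry of row $2$ is any positive integer not exceeding the entry below it. The weights sum to
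\[
x_1x_2(x_1+x_2)+x_1x_3(x_1+x_2+x_3)=\pi_2\pi_1(x_1^2x_2).
\]

\end{document}
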